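\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathcal{O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Twist Phases and the Existence of Asymmetric Orbifolds}

\vspace{30pt}
{\sc\large Abstract}
\end{center}

We determine which T-duality twists of a toroidal CFT can be gauged when every choice of twist phase factor, and every additional shift, is allowed. A twist of order $N$ can be gauged if and only if, at each prime dividing $N$, its invariant space $p$-adically represents minus the twisted vacuum spin modulo $1/N$. This always holds if the twist fixes four directions of the Narain lattice, and it can fail if it fixes three. Every chiral twist of every torus has exactly level-matched phase factors which preserve its order. Two commuting twists can be gauged whenever they fix five common directions. For an arbitrary finite point group we give a necessary and sufficient condition for removing the odd part of the anomaly, which settles the existence problem for all point groups of odd order.

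\tableofcontents

\section{Introduction}

An asymmetric orbifold \cite{NSV1,NSV2} is the quotient of a toroidal string background by a finite group that treats left and right movers differently. Its construction starts from a point group $G$, a group of T-duality transformations which fix the background moduli. The action of $G$ on the Narain lattice does not determine an action on states. A twist $g$ acts on momentum eigenstates as
\begin{equation}
\hat g\,|\alpha\rangle=U(g,\alpha)\,|g\alpha\rangle ,
\end{equation}
and the consistency of the orbifold depends on the phase factors $U$.

Tan \cite{Tan} derived the constraints that the operator algebra places on $U$, and solved them for chiral $\Z_N$ twists of several root-lattice tori. In those examples the twisted partition trace obeys
\begin{equation}\label{delta}
Z^0_g(\tau+N)=e^{i\delta}Z^0_g(\tau)
\end{equation}
with a constant $\delta$. An orbifold exists only if $e^{i\delta}=1$, which holds in some of the examples and fails in others. Later work has explained the order of $\hat g$, and has shown how to compute the anomaly of a \emph{given} choice of phases. Here we address the question of existence: for which point groups does \emph{some} choice of phases give a consistent orbifold? The search is infinite, because the phases may have arbitrarily high order and the orbifold group may contain pure shifts.

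We answer the question for every cyclic point group of every Narain lattice, including the quasicrystalline ones. The answer is a local--global principle. It shows that an obstruction can occur only for a twist with at most three invariant directions, and this threshold is sharp. For the class studied in \cite{Tan} we prove more: every chiral twist, in any dimension and at any point of moduli space, has phase factors for which $\hat g$ has order exactly $N$ and $e^{i\delta}=1$. We then extend the existence theory to non-cyclic point groups.

The paper is arranged as follows. Section 2 fixes conventions, lists the standard input and states the results for abelian point groups. Section 3 treats two small examples. Section 4 proves the criterion for cyclic point groups and its sharpness. Section 5 deals with chiral twists, and Section 6 with non-cyclic point groups. Section 7 describes what remains open. The facts about quadratic forms that we quote are collected in the Appendix.

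\medskip
\noindent{\bf Relations to previous work}: The level-matching test for a given twist and shift goes back to \cite{Vafa,NSV1,NSV2}. Standard lifts and their order doubling are treated in \cite{Lepowsky,EMS,HM}, and Lemma~\ref{lifts} is a convenient form of these known results. Level-matched shifts have been found and classified for particular families, for instance in \cite{Acharya,Aldazabal,HoehnMoller}. Higher-genus consistency conditions were studied in \cite{FV} and recently in \cite{CP,Tartaglia}. In particular, \cite{Tartaglia} expresses the anomaly of a given Type II space group as a twisted Chern--Simons functional, and our Lemma~\ref{odd} is a bosonic version of this at odd primes.

Two of our tools have close antecedents. Improving a shift by a lattice vector is familiar for pure shift orbifolds, from Kneser's neighbours and Gannon's shifting method; see \cite{IMP}. A relation module was used in \cite{Tachikawa} to trivialize an anomaly on an abstract group extension, whose kernel need not act on the theory. In our problem the extension must act faithfully on a fixed Narain CFT, and this is why obstructions arise. To our knowledge the existence results, Theorems~\ref{cyclic}--\ref{general}, are new.

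\section{Generalities}

Let $\Gamma$ be an even self-dual lattice of signature $(d_L,d_R)$, with
\[
\alpha\cdot\beta=\alpha_L\beta_L-\alpha_R\beta_R,\qquad Q(\alpha)=\tfrac12\,\alpha\cdot\alpha,\qquad V=\Gamma\otimes\Q .
\]
A \emph{twist} is an isometry of $\Gamma$ which preserves the left and right subspaces. A \emph{point group} is a group of twists, and is necessarily finite. We write $\Z_N$ for a cyclic group, $\Op_p$ for the $p$-adic integers, and $L_p=L\otimes\Op_p$ for a lattice $L$.

The zero mode parts of the vertex operators obey $\hat C(\alpha)\hat C(\beta)=\epsilon(\alpha,\beta)\hat C(\alpha+\beta)$. We take $\epsilon$ bimultiplicative and sign-valued, with $\epsilon(\alpha,\alpha)=(-1)^{Q(\alpha)}$. Exchanging $\hat C(\alpha)$ and $\hat C(\beta)$ then produces $(-1)^{\alpha\cdot\beta}$. A \emph{lift} of $g$ acts by $g$ on the oscillators and by $\hat C(\alpha)\mapsto U(g,\alpha)\hat C(g\alpha)$, where
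\begin{equation}\label{constraint}
\frac{U(g,\alpha+\beta)}{U(g,\alpha)U(g,\beta)}=\frac{\epsilon(g\alpha,g\beta)}{\epsilon(\alpha,\beta)} .
\end{equation}
The right side is an alternating form modulo 2, so sign-valued solutions always exist. The lifts of the identity are the shifts $t_s$, with phases $e^{2\pi i s\cdot\alpha}$. They form the torus $T=(\Gamma\otimes\R)/\Gamma$, and $\hat g\,t_s\,\hat g^{-1}=t_{gs}$. All lifts of all elements of $G$ form a compact group $\hat G$ with $\hat G/T=G$.

\subsection{Anomalies}

We take the following standard properties of anomalies in a bosonic CFT as input \cite{Vafa,FV,DW,BT,LinShao}.
\begin{itemize}
\item[(A1)] A compact symmetry group $\mathcal G$ has an anomaly $\omega_{\mathcal G}\in H^4(B\mathcal G,\Z)$, compatible with restriction to subgroups. A finite group $H$ defines an orbifold, consistent at all genera, exactly when $\omega_H=0$. The group $H^4(BT,\Z)$ consists of the integer-valued quadratic forms on $\Gamma$, and $\omega_T=Q$.
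\item[(A2)] If $\hat g$ has order $M$, the spins $L_0-\bar L_0$ in its twisted sector lie in $a/M^2+\frac1M\Z$, where $a\in\Z_M$ is the anomaly of $\langle\hat g\rangle$. We call $\hat g$ \emph{level-matched} if $a=0$.
\end{itemize}
The gravitational anomaly of the parent theory is independent of the twist and plays no role.

We call $G$ \emph{gaugeable} if some finite subgroup $H\subset\hat G$ maps onto $G$ and has $\omega_H=0$. In other words, $G$ is the point group of a consistent orbifold of the given theory. A subgroup of a gaugeable group is gaugeable.

\subsection{The lifts of a single twist}

Let $g$ have order $N$, let $I=\Gamma^g$ be its invariant lattice, and let $\pi=\frac1N\sum_{j=0}^{N-1}g^j$. Self-duality gives $\pi\Gamma=I^*$, and hence $NI^*\subset I$. By \eqref{constraint}, $U(g,\cdot)$ restricts to a character of $I$. Extending this character to $\Gamma$ and dividing by it gives a \emph{standard lift} $\hat g_0$, meaning one with $U=1$ on $I$. For $s\in I\otimes\R$ put $\hat g_s=t_s\hat g_0$.

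\begin{lemma}\label{lifts}
Every lift of finite order is conjugate under $T$ to some $\hat g_s$ with $s\in I\otimes\Q$. The function
\begin{equation}
\phi_s(\lambda)=N\big[Q(s+\lambda)-Q(s)\big] \bmod \Z
\end{equation}
is a homomorphism $I^*\to\Q/\Z$. If its image is $\frac1m\Z/\Z$, then $\hat g_s$ has order $Nm$.
\end{lemma}

\begin{proof}
Any lift is $t_a\hat g_0$ for some $a$. Write $a=s+(1-g)b$ with $s\in I\otimes\R$. Then $t_a\hat g_0=t_b\,\hat g_s\,t_b^{-1}$. The function $\phi_s$ is additive because $N\lambda\cdot\lambda'\in\Z$ on $I^*$.

Suppose $\hat g_0^N$ multiplies $\hat C(\alpha)$ by $c$. The product $\hat C(\alpha)\,\hat g_0(\hat C(\alpha))\cdots\hat g_0^{N-1}(\hat C(\alpha))$ has momentum $N\pi\alpha\in I$, so $\hat g_0$ fixes it. On the other hand, $\hat g_0$ moves the first factor to the end and multiplies it by $c$. Hence
\[
c=(-1)^{\alpha\cdot(N\pi\alpha-\alpha)}=e^{2\pi iNQ(\pi\alpha)} .
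\]
It follows that $\hat g_s^N$ multiplies $\hat C(\alpha)$ by $e^{2\pi i\phi_s(\pi\alpha)}$. This gives the order, which is finite exactly when $s$ is rational.
\end{proof}

Let $e^{2\pi iv}$, with $0\le v<1$, run over the eigenvalues of $g$, and define the vacuum spin
\begin{equation}
\Delta=\frac14\sum_{\rm left}v(1-v)-\frac14\sum_{\rm right}v(1-v).
\end{equation}
Clearly $4N^2\Delta\in\Z$. For odd $N$ the nontrivial eigenvalues come in conjugate pairs and $j(N-j)$ is even, so $N^2\Delta\in\Z$. Thus $\Delta\in\Op_p$ whenever $p\nmid N$. Poisson resummation of the untwisted trace of $\hat g_s$ gives the usual twisted spectrum \cite{NSV1}. Up to oscillator contributions in $\frac1N\Z$, the spins are
\begin{equation}\label{spins}
\Delta+Q(s+\lambda),\qquad\lambda\in I^* .
\end{equation}

\subsection{Statement of results}

\begin{theorem}\label{cyclic}
For a twist $g$ of order $N$, the following are equivalent.
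\begin{itemize}
\item[(a)] The point group $\langle g\rangle$ is gaugeable.
\item[(b)] Some $s\in I\otimes\Q$ satisfies $N(\Delta+Q(s))\in\Z$.
\item[(c)] For each prime $p\mid N$, some $s_p\in I\otimes\Q_p$ satisfies $N(\Delta+Q(s_p))\in\Op_p$.
\item[(d)] The twist has a level-matched lift of order dividing $2N^2$.
\end{itemize}
These conditions hold whenever ${\rm rank}\,I\ge4$. For each of the ranks $0,1,2,3$ there is a twist with $d_L=d_R$ for which they fail.
\end{theorem}

\begin{theorem}\label{chiral}
Let $d_L\ge d_R$, and let $g$ be a twist of order $N$ which acts trivially on the left movers. Then $g$ has a level-matched lift of order exactly $N$.
\end{theorem}

\begin{theorem}\label{two}
If $G$ is generated by two commuting twists and ${\rm rank}\,\Gamma^G\ge5$, then $G$ is gaugeable, with an abelian orbifold group.
\end{theorem}

The criterion for arbitrary point groups needs more notation, and is stated as Theorem~\ref{general} in Section 6.

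\section{Two simple T-folds}

Take the self-dual circle with $X_R\to-X_R$. Here $I=\sqrt2\,\Z$ is left-moving and $\Delta=-1/16$. The shift $s=\sqrt2/4$ has $Q(s)=1/16$ and $\phi_s=0$, so $\hat g_s$ is level-matched and has order two. Its phase on the momentum $\sqrt2\,n$ is $(-1)^n$, as in \cite{HW,Tan}.

Next take the $A_2$ torus with a right-moving rotation of order three, so that $I=A_2$ and $\Delta=-1/9$. The sign-valued solution of order three is trivial on $I$, and is anomalous \cite{Tan}. If $\beta\in I$ is a root, however, $s=\beta/3$ has $Q(s)=1/9$ and $\phi_s=0$. Cube roots of unity therefore give a consistent $\Z_3$ orbifold of the same torus.

Both cancellations can also be explained by enhanced non-abelian symmetry, which conjugates twists into shifts (compare \cite{HM}). Such a symmetry is absent in general. What persists is the arithmetic problem of representing $-\Delta$ by $Q$.

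\section{Cyclic point groups}

\subsection{The criterion}

We prove the equivalences in Theorem~\ref{cyclic}. The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are immediate.

\medskip\noindent
(a)$\Rightarrow$(b). Let $H$ be anomaly-free and map onto $\langle g\rangle$. Any element of $H$ above $g$ is level-matched, by restriction. After conjugation it equals $\hat g_s$, of order $Nm$. By (A2) and \eqref{spins},
\[
N(\Delta+Q(s))\in\tfrac1m\Z .
\]
The image of $\phi_s$ is all of $\frac1m\Z/\Z$, so there is a $\lambda\in I^*$ with $\phi_s(\lambda)=-N(\Delta+Q(s))$ modulo $\Z$. Then $s+\lambda$ satisfies (b). In particular, further pure shifts never rescue a twist that has no level-matched lift.

\medskip\noindent
(c)$\Rightarrow$(d). Since $4N^2\Delta\in\Z$, we have $Q(2Ns_p)\in\Op_p$. Hence $2Ns_p$ lies in a maximal $Q$-integral lattice of $I\otimes\Q_p$. Some maximal lattice contains $I_p$, and is therefore contained in $I_p^*$. By (Q2), an isometry of $I\otimes\Q_p$ carries the first lattice to the second. We may thus assume that $2Ns_p\in I_p^*$.

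This condition and (c) are both open in $s_p$. By the Chinese remainder theorem, $I\otimes\Z[1/N]$ is dense in $\prod_{p\mid N}I\otimes\Q_p$. Choose $s$ in it close to every $s_p$. At primes not dividing $N$, both $s$ and $\Delta$ are integral. Therefore
\[
N(\Delta+Q(s))\in\Z,\qquad 2Ns\in I^* .
\]
The order of $\hat g_s$ is a multiple of $N$, so the first relation and (A2) show that $\hat g_s$ is level-matched. The second gives
\[
2N\phi_s(\lambda)=N\,(2Ns)\cdot\lambda+N^2\,\lambda\cdot\lambda=0 \bmod \Z ,
\]
so the order divides $2N^2$.

\medskip
If ${\rm rank}\,I\ge4$, then $Q$ takes every value on $I\otimes\Q_p$ by (Q1). Hence (c) holds.

For smaller rank the test is finite. It is automatic at $p$ if $N\Delta\in\Op_p$. Otherwise, for odd $p$, the coset $-\Delta+\frac1N\Op_p$ lies in a single square class, and (c) says that $Q$ represents $-\Delta$ over $\Q_p$. For $p=2$ at most four square classes have to be tried.

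\subsection{Three invariant directions are not enough}

For a simply laced algebra with root lattice $\Lambda$, consider the Narain lattice
\[
\{(x;y)\in\Lambda^*\times\Lambda^*:\ x-y\in\Lambda\}.
\]
The Weyl group acts independently on its two sides. Take the product of the following three backgrounds.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Lambda$ & left twist & right twist & $I$ & $\Delta$\\ \hline
$E_8$ & Coxeter element of $A_8\subset E_8$ & $-1$ & $0$ & $10/27-1/2$\\
$A_2$ & $1$ & rotation of order 3 & $A_2$ & $-1/9$\\
$A_1$ & $1$ & $-1$ & $A_1$ & $-1/16$
\end{tabular}
\end{center}
The Coxeter element has $v=1/9,\dots,8/9$, which gives $10/27$. The product is a twist of $T^{11}$ with $N=18$ and ${\rm rank}\,I=3$. Condition (c) at $p=3$ reads
\begin{equation}\label{bad}
27\,Q(s)\in-1+3\Op_3,\qquad Q(s)=x^2+y^2+3z^2 ,
\end{equation}
in suitable rational coordinates.

Since $-1$ is not a square modulo 3, a nonzero value of $x^2+y^2$ has even 3-adic valuation. A nonzero value of $3z^2$ has odd valuation. So $Q(s)$ has valuation $-3$ only if $9z$ is a unit and $x^2+y^2\in\frac19\Op_3$. In that case $27Q(s)\equiv(9z)^2\equiv1$ modulo 3, and \eqref{bad} fails. No choice of phases and shifts makes this twist consistent.

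Omitting the $A_1$ factor, the $A_2$ factor, or both, leaves the congruence in \eqref{bad} unchanged and sets some of the variables to zero. This gives examples of ranks 2, 1 and 0, and completes the proof of Theorem~\ref{cyclic}.

\subsection{Other sectors, and the order of the lift}

Suppose the twist also acts on another factor of the worldsheet theory. Let $N$ be the total order, and include the vacuum spin of that factor in $\Delta$. Lemma~\ref{lifts} holds for any multiple of the order of $g$, and Section 4.1 used only that $4N^2\Delta\in\Z$ and $\Delta\in\Z[1/N]$. Thus four invariant directions suffice to cancel the level mismatch of the other factor as well.

The order of the lift cannot always be kept equal to $N$. For the cyclic permutation of three left-moving $E_8$ lattices, $\Delta=8/9$ and $I=\sqrt3\,E_8=3I^*$. A lift of order three has $s\in I^*$, so $3Q(s)\in\Z$ and level matching fails. Theorem~\ref{chiral} therefore needs its own argument.

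\section{On chiral asymmetric orbifolds of $T^d$}

We prove Theorem~\ref{chiral}. Let $K$ be the orthogonal complement of $I$ in $\Gamma$, with the sign of its form reversed. It is even and positive definite, of rank $k\le d_R$. Put $E=-\Delta$. We shall find, for each $p\mid N$, a vector $s\in K\otimes\Q_p$ such that
\begin{equation}\label{local}
N\big(Q(s+\lambda)-E\big)\in\Op_p\qquad\text{for all }\lambda\in K_p^* .
\end{equation}

This suffices. Let $\Gamma_0$ be an even self-dual lattice of signature $(d_L-k,d_R-k)$. By (Q4), $I$ and $K\oplus\Gamma_0$ have the same signature and discriminant form, and hence
\begin{equation}\label{genus}
I_p\cong K_p\oplus(\Gamma_0)_p .
\end{equation}
So \eqref{local} is also solvable with $I$ in place of $K$. Approximating as in Section 4.1, we obtain $s\in I\otimes\Z[1/N]$ with $N(\Delta+Q(s+\lambda))\in\Z$ for all $\lambda\in I^*$. Then $\phi_s=0$, so $\hat g_s$ has order $N$ and is level-matched.

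\subsection{The self-dual part of $K$}

The lattice $K^*$ is the projection of $\Gamma$. Hence $NK^*\subset K$ and $(1-g)K^*\subset K$. Write the characteristic polynomial of $g$ on $K$ as a product of cyclotomic polynomials, $\chi=\prod_{j\ge2}\Phi_j^{m_j}$. The second inclusion gives
\begin{equation}\label{det}
\det K\mid\chi(1).
\end{equation}
Fix $p\mid N$. The $p$-adic valuation of $\chi(1)$ is $\mu=\sum_{i\ge1}m_{p^i}$. By (Q3) we have $K_p=J\oplus J'$, where $J$ is self-dual of rank $\rho$ and all inner products in $J'$ are divisible by $p$. Then \eqref{det} gives $k-\rho\le\mu$, that is,
\begin{equation}\label{rho}
\rho\ \ge\ \sum_j m_jc_j,\qquad
c_j=\begin{cases}\varphi(j)-1&\text{if $j$ is a power of $p$,}\\ \varphi(j)&\text{otherwise,}\end{cases}
\end{equation}
where $\varphi$ is Euler's function.

We can also write $\chi(z)=\prod_{t\mid N}(z^t-1)^{b_t}$ with $b_t\in\Z$. Then $E=\sum_t b_t(t^2-1)/24t$, so $24NE\in\Z$.

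\subsection{Odd primes}

For odd $p$ we have $NQ(\lambda)\in\Op_p$ on $K_p^*$. If $p\ge5$, then $s=0$ solves \eqref{local}.

For $p=3$ put $s=u/N$ with $u\in K_3$. We need $Q(u)\equiv N^2E$ modulo $N\Op_3$, where $N^2E\in\Op_3$.
\begin{itemize}
\item If $\rho\ge3$, then $J$ contains a plane with $Q=xy$, which takes every value.
\item If $\rho=2$, then $9\nmid N$, because $9\mid j$ implies $c_j\ge5$. The congruence is therefore modulo 3. A nondegenerate binary form over $\mathbb F_3$ takes every value.
\item If $\rho\le1$, then \eqref{rho} and $3\mid N$ force $\chi=\Phi_3$. By \eqref{det} and (Q5), $K=A_2$. Here $N^2E=1$, and a root $u$ works.
\end{itemize}

\subsection{The prime two}

By Lemma~\ref{lifts}, $\hat g_{u/N}$ has order $N$ exactly when $u\cdot\lambda+NQ(\lambda)\in\Z$ for all $\lambda\in I^*$. Since $NQ$ is additive modulo $\Z$, these $u$ form a nonempty coset of $I$. By (A2), $Q(u)-N^2E$ is an integer on this coset. By continuity it is 2-integral on the corresponding coset of $I_2$.

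On an even self-dual summand of $I_2$, the condition on $u$ just says that its component is a lattice vector. Under \eqref{genus} the coset therefore has a representative $u_0\in J'\otimes\Q_2$. Define
\[
f(y)=Q(u_0+y)-N^2E\ \in\ \Op_2,\qquad y\in J' .
\]
The vector $s=(x+u_0+y)/N$, with $x\in J$ and $y\in J'$, solves \eqref{local} provided that
\begin{equation}\label{twoadic}
Q(x)+f(y)\in N\Op_2 .
\end{equation}
By (Q3), $\rho$ is even. If $\rho\ge4$, then $Q$ takes every value on $J$ and we are done.

Suppose $\rho=2$. Both possible planes take the values $0$, $1$ and $3$, which settles the case $4\nmid N$. If $4\mid N$, then \eqref{rho} forces $\chi=\Phi_2^a\Phi_4^b$ with $b\in\{1,2\}$. Thus $N=4$, $k=a+2b$ and $\mu=k-b$. Now \eqref{twoadic} is solvable unless $f\equiv2$ modulo 4 on all of $J'$. In that case
\[
y\cdot y'=f(y+y')-f(y)-f(y')+f(0)\equiv0 \pmod 4
\]
on $J'$, and \eqref{det} gives $2(k-2)\le k-b$. Hence $b=1$ and $k\le3$.

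For $k=2$ we would have $\det K\le2$, which is impossible by (Q5). For $k=3$ we have $\det K\le4$, so $K=A_3$ and $E=5/32$. Take $s=w/4$, where $w$ is the Weyl vector. Since $w\cdot w=5$, we have $Q(s)=E$. The left side of \eqref{local} is then $w\cdot\lambda+2\lambda\cdot\lambda$, which is additive modulo $\Z$. It is an integer on roots and equals $\frac32+\frac32$ on the first fundamental weight. These vectors generate $A_3^*$, so \eqref{local} holds.

Finally suppose $\rho=0$. Then \eqref{rho} gives $\chi=\Phi_2^k$, so $N=2$ and $E=k/16$. All inner products in $K$ are even, and $\det K\mid2^k$. Hence $K=\sqrt2\,W$ with $W$ self-dual, and $K^*=W/\sqrt2$. Let $w$ be a characteristic vector of $W$ and put $s=w/(2\sqrt2)$. For $\lambda=y/\sqrt2$, the left side of \eqref{local} equals $\big((w+2y)^2-k\big)/8$. This is an integer by (Q5). Theorem~\ref{chiral} is proved.

\section{Non-cyclic point groups}

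\subsection{Two commuting twists}

We prove Theorem~\ref{two}. Let $G=\langle a,b\rangle$, and in this subsection put $I=\Gamma^G$.

Choose sign-valued lifts. Their commutator is a shift $t_c$ with $c\in V$. Both lifts act by scalars on $\hat C(\alpha)$ for $\alpha\in I$, so $c\cdot I\subset\Z$. Since $\Gamma$ projects onto $I^*$, we can subtract a lattice vector and assume that
\[
c\in I^\perp\otimes\Q=(1-a)V+(1-b)V .
\]
Replacing the lifts by $t_u\hat a$ and $t_v\hat b$ adds $(1-b)u-(1-a)v$ to $c$. Suitable rational $u,v$ therefore give commuting lifts of finite order.

These lifts and the torus $T_I=(I\otimes\R)/I$ generate an abelian group $\mathcal A\cong T_I\times\Z_{n_1}\times\Z_{n_2}$. Embed it in the abstract torus $\mathcal T=T_I\times\R^2/\Z^2$. By the K\"unneth formula, $H^4(B\mathcal A,\Z)$ is spanned by products of first Chern classes of characters. Hence $\omega_{\mathcal A}$ is the restriction of an integer-valued quadratic form $\widetilde Q$ on $I\oplus\Z^2$. By (A1) it extends $Q$. Complete the square over $\Q$:
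\[
\widetilde Q(u,z)=Q(u+\nu z)+Q'(z).
\]

Let $Z=\frac1{n_1}\Z\oplus\frac1{n_2}\Z$. Add to $Q'$ a form which is integral on $Z$, so as to get a nondegenerate form $Q''$. By (Q1), $I\otimes\Q_p$ represents the binary form $-Q''$ for every $p$. Approximate these representations at the finitely many primes where $Q''$ is not integral on $Z$, keeping integrality at all other primes. This gives a linear map $\sigma:Z\to I\otimes\Q$ with $Q(\sigma z)+Q'(z)\in\Z$. Thus $\widetilde Q$ is integer-valued on
\[
L=\{(\sigma z-\nu z,\,z):\ z\in Z\}.
\]

Put $L_0=L\cap(I\oplus\Z^2)$. The group $H=L/L_0$ is a finite subgroup of $\mathcal A$ which maps onto $G$. Its inclusion in $\mathcal T$ factors through the torus $(L\otimes\R)/L_0$. On this torus the class $\widetilde Q$ is pulled back from $(L\otimes\R)/L$, where $H$ has trivial image. Hence $\omega_H=0$.

\subsection{The anomaly at odd primes}

Let $G$ now be any point group and let $p$ be odd. Cohomology has coefficients in $\Op_p$ unless others are shown. For a finite group this selects the $p$-primary part of the anomaly.

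The sign-valued lifts form an extension of $G$ by the 2-torsion subgroup $T[2]$. Therefore
\[
\hat G/T[2]=T'\rtimes G,\qquad T'=(\Gamma\otimes\R)/\Gamma',\qquad\Gamma'=\tfrac12\Gamma .
\]
Dividing by a finite 2-group does not change cohomology with these coefficients. We may thus regard the anomaly $\omega$ as a class of $T'\rtimes G$. Let $\omega_0\in H^4(G)$ be its restriction to $G$, which is the anomaly of the unshifted twists.

Let $\xi\in H^2(B(T'\rtimes G),\Gamma')$ be the tautological class which vanishes on $BG$. On a finite subgroup, $\xi$ is the extension class of its preimage in $(\Gamma\otimes\R)\rtimes G$, that is, of its space group.

\begin{lemma}\label{odd}
$\omega=\omega_0+\frac12\,\xi\cdot\xi$.
\end{lemma}

\begin{proof}
The difference of the two sides vanishes on the section of $B(T'\rtimes G)\to BG$, and on the fibre by (A1). By the Serre spectral sequence, the classes with these two properties inject into $H^2(G,H^2(BT'))$. Conjugation by a sign-valued lift of the twist $-1$ induces $(t,g)\mapsto(t^{-1},g)$, which acts as $-1$ on that group. It preserves $\omega$, being an inner automorphism of a larger symmetry group. It also preserves $\omega_0$ and $\xi\cdot\xi$. So the difference equals its negative, and vanishes.
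\end{proof}

Choose generators $g_1,\dots,g_\ell$ of $G$ and write $G=F/\mathcal N$ with $F$ free. The \emph{relation module} is $R=\mathcal N/[\mathcal N,\mathcal N]$. Put $S=F/[\mathcal N,\mathcal N]$, and let $e\in H^2(G,R)$ be the class of the extension $R\to S\to G$. We use the standard exact sequence \cite{Brown}
\begin{equation}\label{resolution}
0\to R\to P\to\Z G\to\Z\to0,\qquad P=(\Z G)^\ell ,
\end{equation}
whose extension class is $\pm e$. For a $G$-module $M$, a crossed homomorphism $S\to M$ and an equivariant map $P\to M$ are both specified by $\ell$ arbitrary elements of $M$. Corresponding maps agree on $R$.

Write $M^\vee={\rm Hom}(M,\Op_p)$. The middle terms of \eqref{resolution} are free. Hence cup product with $e$, applied once or twice, gives isomorphisms in Tate cohomology,
\begin{equation}\label{shift}
\hat H^i(G,R^\vee)\cong\hat H^{i+2}(G),\qquad
\hat H^i(G,R^\vee\otimes R^\vee)\cong\hat H^{i+4}(G).
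\end{equation}
Call a bilinear form on $R$ a \emph{norm} if it equals $\sum_{g\in G}B'(gr,gr')$ for some $\Op_p$-valued bilinear form $B'$. For $i=0$, the second isomorphism identifies invariant $\Op_p$-valued forms modulo norms with $H^4(G)$, by $B\mapsto B(e\cup e)$.

Since $e$ has even degree, exchanging the two factors of $R^\vee$ does not change the second map in \eqref{shift}. As $p$ is odd, it follows that
\begin{equation}\label{wedge}
H^1(G,\Lambda^2R^\vee)=0 .
\end{equation}
It also follows that there is a symmetric invariant form $B_0$ with $B_0(e\cup e)=2\omega_0$. This form is unique up to norms.

\begin{theorem}\label{general}
Let $G$ be any point group. The following are equivalent.
\begin{itemize}
\item[(a)] Some finite subgroup of $\hat G$ maps onto $G$ and has an anomaly whose order is a power of two.
\item[(b)] For each odd prime $p$ dividing $|G|$, there is an equivariant linear map $x:R\to\Gamma\otimes\Q_p$ such that
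\begin{equation}\label{Bx}
B_x(r,r')=B_0(r,r')+x(r)\cdot x(r')
\end{equation}
is a norm.
\end{itemize}
If $|G|$ is odd, these conditions hold if and only if $G$ is gaugeable.
\end{theorem}

For $G=\Z_N$ with one generator, $R=\Z$ and the norms are $N\Op_p$. Taking $B_0=2N^2\Delta$ and $x(1)=Ns_p$ recovers Theorem~\ref{cyclic}(c) at odd primes.

\subsection{Proof of the general criterion}

Given $s=(s_1,\dots,s_\ell)\in V^\ell$, let $H_s\subset T'\rtimes G$ be generated by the elements $(s_i,g_i)$. These elements also define a homomorphism $S\to V\rtimes G$, whose restriction to $R$ is an equivariant map $x:R\to V$. We have $H_s=S/R_0$, where $R_0=x^{-1}(\Gamma')$ has finite index in $R$.

Let $e_0\in H^2(H_s,R_0)$ be the class of $R_0\to S\to H_s$. The map $x$ sends $e_0$ to $\xi$. The inclusion $R_0\subset R$ sends it to the pullback of $e$. The form $B_x$ is $\Op_p$-valued on $R_0$, and Lemma~\ref{odd} gives
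\begin{equation}\label{anomaly}
2\omega_{H_s}=B_x(e_0\cup e_0).
\end{equation}

\medskip\noindent
(b)$\Rightarrow$(a). By Maschke's theorem each local solution extends to $P$, so it comes from $\ell$ vectors of $\Gamma\otimes\Q_p$. The norms form an open subgroup of the invariant $\Q_p$-valued forms. Let $n$ be the odd part of $|G|$. By approximation there is an $s\in(\Gamma\otimes\Z[1/n])^\ell$ for which $B_x$ is a norm at every $p\mid n$. At these primes \eqref{anomaly} is the pullback of $B_x(e\cup e)=0$. No other odd prime divides $|H_s|$. So the preimage of $H_s$ in $\hat G$ satisfies (a).

If $|G|$ is odd, then $|H_s|$ is odd. By the Schur--Zassenhaus theorem the preimage contains a complement to $T[2]$. This complement has odd order and is anomaly-free, so $G$ is gaugeable. Conversely, a gaugeable group satisfies (a).

\medskip\noindent
(a)$\Rightarrow$(b). Pass to the image of the given group in $T'\rtimes G$, and then to the subgroup generated by one element above each $g_i$. The quotient of $T'$ by its torsion is a rational vector space, so a conjugation makes all shifts rational. We obtain a group $H=H_s$ with $B_x(e_0\cup e_0)=0$. The denominators of $x$ may be arbitrarily large, and we must correct $x$ so that $B_x$ becomes a norm.

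\emph{Step 1: $H^3(S)$ is torsion-free.} The spectral sequence of $R\to S\to G$ has $E_2^{i,j}=H^i(G,\Lambda^jR^\vee)$. Its differential $E_2^{i,1}\to E_2^{i+2,0}$ is cup product with $\pm e$ \cite{HS}. By \eqref{shift} this is bijective for $i=1,2$, so $E_\infty^{3,0}=E_\infty^{2,1}=0$. Also $E_2^{1,2}=0$ by \eqref{wedge}. Thus $H^3(S)$ embeds in $\Lambda^3R^\vee$.

\emph{Step 2: extension to $P$.} Now use the spectral sequence of $R_0\to S\to H$. Its terms with $i>0$ are finite, so Step 1 forces $E_3^{2,1}=E_\infty^{2,1}=0$. This means that
\[
(\Lambda^2R_0^\vee)^H\xrightarrow{\,d_2\,}H^2(H,R_0^\vee)\xrightarrow{\,d_2\,}H^4(H)
\]
is exact. The second map is cup product with $\pm e_0$.

The first map sends an alternating form $\beta$ to $\pm\beta(e_0,\cdot)$. To see this, let $\kappa\in H^1(R_0,R_0)$ be the identity class. Then $d_2\kappa=\pm e_0$ and $\beta(\kappa\cup\kappa)=2\beta$. The Leibniz rule gives twice the stated formula, and 2 is invertible.

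The class $B_x(e_0,\cdot)$ lies in the kernel of the second map. So there is an invariant alternating $\beta$ for which $C=B_x-\beta$ satisfies $C(e_0,\cdot)=0$. View $C$ as an equivariant map $R_0\to R_0^\vee$. The inflation--restriction sequence
\[
H^1(S,R_0^\vee)\to{\rm Hom}_H(R_0,R_0^\vee)\to H^2(H,R_0^\vee)
\]
shows that $C$ extends to a crossed homomorphism on $S$. The action on $R_0^\vee$ factors through $G$, so $C$ extends to an equivariant map $P\to R_0^\vee$.

\emph{Step 3: correction of $x$.} The graph of $x|_{R_0}$ is the kernel of the map $R\oplus\Gamma'\to V$ given by $(r,\gamma)\mapsto x(r)-\gamma$. It is therefore a primitive sublattice. Dualizing, and using self-duality of $\Gamma$, we get an equivariant surjection $R^\vee\oplus\Gamma_p\to R_0^\vee$.

Since $P$ is free, the map of Step 2 lifts through this surjection. Thus there are an invariant form $D:P\times R\to\Op_p$ and an equivariant map $\eta:P\to\Gamma_p$ such that
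\[
B_x(r,r')-\beta(r,r')=D(r,r')+\eta(r)\cdot x(r') .
\]
This holds on $R_0$, and hence on $R$ by rational linearity. Symmetrize it, and put $x'=x-\frac12\eta|_R$. The result is
\[
B_{x'}(r,r')=\tfrac12D(r,r')+\tfrac12D(r',r)+\tfrac14\,\eta(r)\cdot\eta(r') .
\]
An invariant $\Op_p$-valued form on $P\times R$ restricts to a norm on $R$, because $P\otimes R$ is a free $\Z G$-module. The transpose of a norm is also a norm. Hence $B_{x'}$ is a norm, and Theorem~\ref{general} is proved.

\subsection{Large multiplicities and chiral Weyl groups}

By \eqref{resolution}, $R\otimes\mathbb C$ is the sum of the trivial representation and $\ell-1$ regular representations. This leads to a non-abelian version of the threshold in Theorem~\ref{cyclic}, which does not require the value of $\omega_0$.

\begin{corollary}
Suppose every irreducible constituent of $R\otimes\mathbb C$ occurs in $\Gamma\otimes\mathbb C$ at least three more times than it occurs in $R\otimes\mathbb C$. Then the conditions of Theorem~\ref{general} hold. In particular, $G$ is gaugeable if its order is odd.
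\end{corollary}

\begin{proof}
After adding a symmetric norm, we may assume that $B_0$ is nondegenerate. It suffices to embed $X=(R\otimes\Q_p,-B_0)$ in $Y=\Gamma\otimes\Q_p$ isometrically and equivariantly, since then $B_x=0$.

Use the decomposition (Q6), and consider a component which occurs in $X$. For a pair of factors exchanged by the involution, the inequality of multiplicities is enough. Otherwise let $c$ be the rank of $Y$ minus the rank of $X$ in this component. Then $c\ge3$ over a field, and $c\ge2$ over a quaternion algebra.

The anisotropic kernel of $Y\oplus(-X)$ has rank congruent to $c$ modulo 2. By the bounds in (Q6), this rank is at most $c$. Add hyperbolic planes to the kernel to get a form $X'$ of rank $c$. Then $X\oplus X'$ and $Y$ have equal rank and Witt class, so they are isometric.
\end{proof}

For non-abelian groups, invariant directions alone are not enough. Let $a,b$ be the reflections in two right-moving roots of $\Gamma$ which span $A_2$. Their commutator $g$ has order three, and $\Gamma^g=\Gamma^a\cap\Gamma^b$. Any lifts $\hat a,\hat b$ act by scalars on $\hat C(\alpha)$ for $\alpha\in\Gamma^g$, so their commutator is a standard lift of $g$. It has order three by the proof of Lemma~\ref{lifts}, since $\alpha\cdot(g+g^2)\alpha$ is even. As $\Delta=-1/9$, it is not level-matched.

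Thus no point group containing $a$ and $b$ is gaugeable, whatever its invariant lattice. In particular, the chiral Weyl group of a simple simply laced algebra other than $A_1$ is never gaugeable on its root-lattice torus, although each of its elements is gaugeable by Theorem~\ref{chiral}.

\section{Discussion}

For cyclic point groups the existence problem is now solved. It reduces to a finite test at the primes dividing $N$, and the test is always passed once there are four invariant directions. For chiral twists of $T^d$, the constant in \eqref{delta} can always be removed on the same torus and with the same group $\Z_N$. No auxiliary shift orbifold or second copy of the theory is needed.

For non-cyclic groups, Theorem~\ref{general} is complete at odd primes. At the prime two we have only the sufficient condition of Theorem~\ref{two} and the necessary conditions that come from cyclic subgroups. The splitting of $\hat G$, Lemma~\ref{odd} and \eqref{wedge} all used the invertibility of 2, so this case needs a further idea. We also do not know whether five is the best constant in Theorem~\ref{two}.

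\appendix
\section{On quadratic forms}

We used the following classical results. All forms are nondegenerate.
\begin{itemize}
\item[(Q1)] A quadratic space over $\Q_p$ of dimension at least $j+3$ contains an isometric copy of every quadratic space of dimension $j$ \cite[\S63]{OMeara}.

\item[(Q2)] In a quadratic space over $\Q_p$, every lattice on which $Q$ is integral lies in a maximal such lattice. Any two maximal lattices are isometric \cite[\S\S82, 91]{OMeara}.

\item[(Q3)] An even $\Op_p$-lattice is the orthogonal sum of a self-dual lattice and one whose inner products are all divisible by $p$. For odd $p$, a self-dual lattice of rank at least three has a summand with $Q=xy$. For $p=2$, an even self-dual lattice is a sum of planes with $Q=xy$ and at most one plane with $Q=x^2+xy+y^2$ \cite[\S\S91--93]{OMeara}.

\item[(Q4)] Mutually orthogonal complements in an even self-dual lattice have opposite discriminant forms. Even lattices with the same signature and discriminant form are isometric over every $\Op_p$ \cite{Nikulin}.

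\item[(Q5)] An even positive definite lattice of rank two or three has determinant at least 3 or 4 respectively, with equality only for $A_2$ or $A_3$. A characteristic vector $w$ of a positive definite self-dual lattice of rank $k$ satisfies $w\cdot w\equiv k$ modulo 8 \cite{CS}.

\item[(Q6)] Invariant symmetric forms on $\Q_pG$-modules decompose according to the simple factors of $\Q_pG$, with the involution $g\mapsto g^{-1}$. For two factors exchanged by the involution, the form is determined by the module. For a stable factor, hermitian Morita equivalence gives a quadratic, alternating or hermitian form over a $p$-adic field, or a hermitian or skew-hermitian form over a quaternion division algebra. Anisotropic forms have rank at most four in the field cases and at most three in the quaternion cases \cite[Chs.~7, 8, 10]{Scharlau}. The multiplicity of each associated absolutely irreducible representation is the rank in the field cases, and twice the rank in the quaternion cases.
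\end{itemize}

\end{document}
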